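\documentclass{amsart}
\usepackage{amssymb,upgreek}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ci}{\mathcal C^{<\infty}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\upo}{\upomega}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inv}{\operatorname{inv}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{corintro}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\begin{document}

\title{Absolutely $\upo$-free Hardy Fields}
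\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aschenbrenner, van den Dries, and van der Hoeven showed that every Hardy field extends to an $\upo$-free one. We obtain extensions, of transcendence degree at most $\aleph_1$, in which the defining condition holds against all germs of some finite order of differentiability, whether or not they lie in a Hardy field. All maximal Hardy fields have this stronger property. The bound $\aleph_1$ is optimal, and the required order can be arbitrarily large. We also disprove their conjecture on lower bounds for maximal Hardy fields.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $\Cc$ be the ring of germs at $+\infty$ of continuous real-valued functions. A germ $f\in\Cc$ \emph{generates oscillation} if the nonzero solutions of
\begin{equation}\tag{$\ast$}
Y''+fY\ =\ 0
\end{equation}
have arbitrarily large zeros. Each $\Cc^3$-germ $\ell$ that tends to $+\infty$ with positive derivative gives a pair of tests for this property. Let
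$$S(\ell)\ :=\ 2(\ell''/\ell')'-(\ell''/\ell')^2$$
be twice the Schwarzian derivative of $\ell$. Then $(\ell')^{-1/2}$ solves $(\ast)$ for $4f=S(\ell)$, and $(\ell')^{-1/2}\sin(\ell/2)$ solves it for $4f=S(\ell)+(\ell')^2$. Hence by Sturm comparison, $f$ does not generate oscillation if $4f\le S(\ell)$, and it does if $4f\ge S(\ell)+(\ell')^2$. The iterated logarithms $\ell_0=x$, $\ell_{n+1}=\log\ell_n$ give the classical Riemann-Weber tests. These decide the matter for logarithmico-exponential $f$ (Hartman~\cite{Hartman}), and more generally for differentially algebraic $f$ lying in a Hardy field (see \cite[\S 17]{B82} and \cite[Section~7]{omega}).

\medskip\noindent
Let $H$ be a Hardy field. \emph{Throughout the paper, Hardy fields contain $\R(x)$}; this is harmless, since $\R$ and $x$ can be adjoined to any Hardy field. Let $\ell$ range over the set $H^{>\R}$ of germs in $H$ that tend to $+\infty$. If $H$ is Liouville closed, then $H$ is \emph{$\upo$-free} exactly when there is no $\upo\in H$ with
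$$S(\ell)\ \le\ \upo\ \le\ S(\ell)+(\ell')^2\qquad\text{for all $\ell$.}$$
Thus $\upo$-freeness says that the tests supplied by $H$ decide all equations $(\ast)$ over $H$. The main theorem of Aschenbrenner, van den Dries, and van der Hoeven in \cite{omega} is that every Hardy field has an $\upo$-free Hardy field extension. They went on to show that this extension can be taken $H$-closed \cite{max}, that countable gaps in Hardy fields can be filled \cite{gaps}, and they determined when the perfect hull of a Hardy field is $\upo$-free \cite{rev}.

However, $\upo$-freeness only concerns germs inside $H$. It can be lost on passing to a larger Hardy field, even if $H$ is $H$-closed. We consider a version in which $\upo$ ranges over all germs. Put $\delta_\ell f:=f'/\ell'$. For $r\in\N$, call $\upo\in\Cc^r$ a \emph{boundary germ of order $r$ for $H$} if
$$\delta_\ell^k\left(\frac{\upo-S(\ell)}{(\ell')^2}\right)\ \text{ is bounded, for all $\ell$ and $k=0,\dots,r$.}$$
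An element of $H$ that satisfies the inequalities above is a boundary germ of every order. We say that $H$ is \emph{absolutely $\upo$-free of order $r$} if $\Cc^r$ contains no boundary germ of order $r$ for $H$, and \emph{absolutely $\upo$-free} if this holds for some $r\in\N$. Recall that $H$ is \emph{bounded} if some germ in $\Cc$ exceeds all its elements. Our main result is:

\begin{theoremA}
Every Hardy field $H$ has an absolutely $\upo$-free Hardy field extension of transcendence degree at most $\aleph_1$, which is bounded if $H$ is bounded and analytic if $H$ is analytic. A Hardy field is absolutely $\upo$-free if and only if all its Hardy field extensions are $\upo$-free. In particular, every maximal Hardy field is absolutely $\upo$-free.
\end{theoremA}

\noindent
Maximal Hardy fields are never bounded \cite[Corollary~5.23]{omega}, so the first statement is not a consequence of the last, even under the Continuum Hypothesis.

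One would like to have order $r=0$ in Theorem~A. A still stronger statement was conjectured in \cite[Section~8]{omega}: \emph{if $H$ is maximal, then no $\Cc^1$-germ with positive derivative tends to $+\infty$ more slowly than all germs in $H^{>\R}$}. Both are statements about one invariant. Let $z\in\Cc$ tend to $+\infty$. We call $z$ \emph{$0$-slow over $H$} if for each $\ell$ it is bounded by a power of $\ell$. For $r\ge1$ we call $z$ \emph{$r$-slow over $H$} if $z\in\Cc^r$ has positive derivative and for each $\ell$ the germs
$$1/\delta_\ell z,\quad \delta_\ell z,\quad \delta_\ell^2z,\quad\dots,\quad \delta_\ell^r z$$
are bounded in absolute value by a power of $\ell$. The \emph{index} $\ind(H)$ is the least $r\in\N$ such that no germ is $r$-slow over $H$, and is $\infty$ if there is no such $r$. The conjecture says that maximal Hardy fields have index $0$. By Proposition~\ref{prop:ode},
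$$\text{$H$ is absolutely $\upo$-free of order $r$}\quad\Longleftrightarrow\quad \ind(H)\le r+3.$$
The next theorem describes how the index can change under extension.

\begin{theoremB}
If $\ind(H)$ is finite, then all Hardy field extensions of $H$ have the same index as $H$. Suppose $\ind(H)=\infty$. Then for each integer $r\ge1$ there is a Hardy field of index $r$, generated over $H$ by $\aleph_1$ analytic germs, and bounded if $H$ is bounded. No Hardy field of countable transcendence degree over $H$ then has finite index.
\end{theoremB}

\noindent
These are theorems of ZFC. Whether Theorem~B extends to $r=0$ is independent of ZFC (Proposition~\ref{prop:zero}). Theorem~B shows that order $0$ cannot always be achieved in Theorem~A, nor can any other fixed order, and it tells us exactly when order $0$ can be achieved. To express this as an oscillation criterion, call $f\in\Cc$ \emph{comparable with} a Hardy field $E$ if for each $h\in E$ we have $f\le h$ or $f\ge h$.

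\begin{corintro}\label{cor:osc}
We have $\ind(H)\in\{0,1,2,3,\infty\}$ if and only if $H$ has a Liouville closed Hardy field extension $E$ such that for every $f\in\Cc$ comparable with $E$ the following are equivalent:
\begin{enumerate}
\item[(a)] $4f\le S(\ell)$ for some $\ell\in E^{>\R}$;
\item[(b)] $f$ does not generate oscillation;
\item[(c)] $4f\le S(\ell)+(\ell')^2$ for all $\ell\in E^{>\R}$.
\end{enumerate}
In particular, such an $E$ exists whenever $H^{>\R}$ has a countable coinitial subset.
\end{corintro}

\noindent
Answering a question of Boshernitzan \cite{B86}, it was shown in \cite{omega} that each maximal Hardy field has an element which tends to $+\infty$ more slowly than all $\ell_n$. It turns out that no rate can be prescribed for this element:

\begin{corintro}\label{cor:conj}
The conjecture above is false. Indeed, for $y\in\Cc$, every maximal Hardy field contains a germ $g\le y$ tending to $+\infty$ if and only if $\ell_n\le y$ for some $n$.
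\end{corintro}

\noindent
Section~\ref{sec:prelim} lists the results we use, among them the main theorem of \cite{omega}. Section~\ref{sec:slow} relates slow germs to boundary germs and to Hardy field extensions. In Section~\ref{sec:compact} we show that if $r$-slow germs exist for each $r$, then a single germ is $r$-slow for all $r$. This gives the characterization in Theorem~A. In Section~\ref{sec:construct} we encode a Hausdorff gap in one derivative of a transfinite sequence of germs, and finish the proofs of the two theorems. Section~\ref{sec:conj} deals with the conjecture.

\subsection*{Notations and conventions}
We use the terminology of \cite{ADH,omega}. The letters $i,j,k,m,n$ denote natural numbers. The ring of germs of $\Cc^r$-functions is $\Cc^r$, and $\Ci:=\bigcap_n\Cc^n$. Inequalities between germs are meant eventually. We write $f\preceq g$ for $f=O(g)$ and $f\prec g$ for $f/g\to0$, with $\asymp$ and $\sim$ as usual. A germ is \emph{positive infinite} if it tends to $+\infty$. We put $f^\dagger:=f'/f$, write $f^{\inv}$ for the compositional inverse, and write $\exp_n$, $\log_n$ for iterates. We fix a nondecreasing $\Cc^\infty$-function $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,+\infty)$.

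\section{Preliminaries on Hardy Fields and Charts}\label{sec:prelim}

\noindent
\emph{From now on $H$ is a Hardy field containing $\R(x)$, and extensions of $H$ are Hardy field extensions.}

\subsection*{Known extension theorems}
A germ is \emph{$H$-hardian} if it lies in an extension of $H$. Such a germ $z$ generates a Hardy field $H\langle z\rangle$. The smallest Liouville closed extension of $H$ is denoted by $\Li(H)$; it is d-algebraic (differentially algebraic) over $H$. One calls $H$ \emph{grounded} if there is an $h\in H^{>\R}$ with $h^\dagger\preceq g^\dagger$ for all $g\in H^{>\R}$. One calls $H$ \emph{$\upo$-free} if it is not grounded and for each $f\in H$ there is a $g\in H^{>\R}$ with $f-S(\log g)\succeq(g^\dagger)^2$; see \cite[11.7]{ADH}. This property is preserved by unions of chains. We shall use the following facts.

\begin{enumerate}
\item[(F1)] $H$ has a d-algebraic $\upo$-free extension, which can be taken analytic if $H$ is analytic \cite[Theorem~7.14 and the remark after it]{omega}. So maximal Hardy fields and maximal analytic Hardy fields are $\upo$-free; they are also Liouville closed.
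\item[(F2)] If $H$ is $\upo$-free and $E$ is a d-algebraic extension of $H$, then $E$ is $\upo$-free and $H^{>\R}$ is coinitial in $E^{>\R}$ \cite[13.6.1]{ADH}.
\item[(F3)] If $h\in H^{>\R}$ and $h\preceq g$ for all $g\in H^{>\R}$, then $H$ is grounded, $\Li(H)$ is $\upo$-free, and $(\log_nh)$ is coinitial in $\Li(H)^{>\R}$ \cite[Corollaries~5.27, 7.7]{omega}.
\item[(F4)] Let $H$ be $\upo$-free and Liouville closed. Let $z\in\Ci$ have eventually nonzero derivative, and suppose that for all $\ell\in H^{>\R}$ and $n\ge1$,
$$1\prec z\prec\ell,\qquad \delta_\ell^nz\preceq1,\qquad (1/\ell)'\preceq z^\dagger.$$
Then $z$ is $H$-hardian, and for each differential polynomial $P\ne0$ over $H$ we have $P(z)\sim az^m(z^\dagger)^n$ for some $a\in H^\times$ and $m,n$ \cite[Lemma~8.3]{omega}.
\item[(F5)] Each element of a d-algebraic extension of $H$ is $\le\exp_nh$ for some $h\in H$ and $n$. If $H$ is bounded, then so are its d-algebraic extensions, and so is $H\langle z\rangle$ for $H$-hardian $z$ \cite[Lemmas~5.1, 5.18, 5.19]{omega}.
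\item[(F6)] Let $M\supseteq H$ be a maximal Hardy field, and let $E$ consist of the elements of $M$ that are d-algebraic over $H$. If $H^{>\R}$ has countable coinitiality, then so does $E^{>\R}$ \cite[Corollary~3.13]{gaps}.
\end{enumerate}

\begin{lemma}\label{lem:ctbl}
Let $E$ be an extension of $H$ of countable transcendence degree such that $H^{>\R}$ is not coinitial in $E^{>\R}$. Then $E^{>\R}$ has countable coinitiality.
\end{lemma}
\begin{proof}
Let $\Gamma_H\subseteq\Gamma_E$ be the value groups. It suffices to show that $\Gamma_E^{>0}$ has a countable coinitial subset. This is clear if $\Gamma_E$ has a least nonzero archimedean class, since that class together with $0$ embeds into $\R$. Otherwise take $\gamma\in\Gamma_E$ with $0<\gamma<\Gamma_H^{>0}$. Representatives of the nonzero archimedean classes below that of $\gamma$ are linearly independent modulo $\Gamma_H$. The rational rank of $\Gamma_E/\Gamma_H$ is at most the transcendence degree, so there are only countably many such classes.
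\end{proof}

\subsection*{Charts}
A \emph{chart} is a germ $u\in\Cc^1$ with $u'(t)>0$ eventually. We put $\delta_uf:=f'/u'$. If $u$ is positive infinite, then $\delta_u^kf=(f\circ u^{\inv})^{(k)}\circ u$ for $u,f\in\Cc^k$. For charts $u,v\in\Cc^k$ and $f\in\Cc^k$, $k\ge1$, Fa\`a di Bruno's formula reads
\begin{equation}\label{eq:faa}
\delta_u^kf\ =\ \sum_{i=1}^kB_{k,i}\big(\delta_uv,\dots,\delta_u^{k-i+1}v\big)\,\delta_v^if,
\end{equation}
where the $B_{k,i}$ are polynomials over $\Z$ with $B_{k,1}=X_k$ and $B_{k,k}=X_1^k$. A special case is
\begin{equation}\label{eq:log}
\delta_u^k\ =\ u^{-k}\,\delta_v(\delta_v-1)\cdots(\delta_v-k+1)\qquad\text{for $v=\log u$.}
\end{equation}
Let $R$ be a subring of $\Cc$ containing the ring $\Cc^{\preceq}$ of bounded germs. For $r\ge1$ and charts $u,v$ we write
$$u\approx_rv\ \text{ over $R$}\quad:\Longleftrightarrow\quad u,v\in\Cc^r\ \text{ and }\ 1/\delta_uv,\ \delta_uv,\ \dots,\ \delta_u^rv\in R.$$
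We write $u\approx_\infty v$ over $R$ if this holds for all $r\ge 1$. These relations are preserved when $u$, $v$, and $R$ are composed on the right with a positive infinite chart in $\Ci$.

\begin{lemma}\label{lem:equiv}
The relation $\approx_r$ over $R$ is an equivalence relation on the set of charts in $\Cc^r$.
\end{lemma}
\begin{proof}
Suppose $u\approx_rv$ over $R$. Then $\delta_vu=1/\delta_uv$ is a unit of $R$, and \eqref{eq:faa} with $f=u$ shows inductively that $\delta_v^ku\in R$ for $1\le k\le r$. So $v\approx_ru$. If also $v\approx_rw$, then \eqref{eq:faa} with $f=w$ gives $u\approx_rw$.
\end{proof}

\begin{lemma}\label{lem:whitney}
For each chart $w\in\Ci$ there is an analytic chart $\tilde w$ such that $\tilde w-w\prec1$ and $\tilde w\approx_\infty w$ over $\Cc^{\preceq}$.
\end{lemma}
\begin{proof}
Write $\delta_w^kf=\sum_{i\le k}c_{k,i}f^{(i)}$ with $c_{k,i}\in\Cc$. Countable subsets of $\Cc$ are bounded, so there is an eventually positive $\varepsilon\in\Cc$ with $\varepsilon c_{k,i}\prec1$ for all $k,i$. Whitney's approximation theorem, in the form \cite[Corollary~1.8]{analytic}, gives an analytic germ $\tilde w$ with $|(\tilde w-w)^{(i)}|\le\varepsilon$ for all $i$. Then $\delta_w^k(\tilde w-w)\prec1$ for all $k$.
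\end{proof}

\noindent
For a chart $\ell\in\Cc^3$ and $\upo\in\Cc$ put $q_\ell(\upo):=\big(\upo-S(\ell)\big)/(\ell')^2$. If $h\in\Cc^3$ is another chart and $a:=\log\delta_\ell h$, then the chain rule for the Schwarzian derivative gives
\begin{equation}\label{eq:schwarz}
q_\ell\big(S(h)\big)\ =\ 2\delta_\ell^2a-(\delta_\ell a)^2,\qquad q_\ell(\upo)\ =\ (\delta_\ell h)^2q_h(\upo)+q_\ell\big(S(h)\big).
\end{equation}
In particular, for positive infinite $\ell$,
\begin{equation}\label{eq:qlog}
q_\ell(\upo)\ =\ \big(q_{\log\ell}(\upo)+1\big)/\ell^2.
\end{equation}

\begin{lemma}\label{lem:hardy}
Let $h\le\ell$ in $H^{>\R}$. Then $\delta_\ell f\prec1$ for all $f\prec\ell$ in $H$. Moreover $\delta_\ell h\succ\ell^{-2}$, and the germs $\delta_\ell^{k+1}h$ and $\delta_\ell^kq_\ell\big(S(h)\big)$ are bounded for all $k$.
\end{lemma}
\begin{proof}
L'H\^opital's rule gives the first statement, as well as $(1/\ell)'\prec h'\preceq\ell'$. So $\ell^{-2}\prec\delta_\ell h\preceq1$, and hence $\log\delta_\ell h\prec\ell$. Now apply the first statement repeatedly, in $\Li(H)$, and use \eqref{eq:schwarz}.
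\end{proof}

\section{Slow Germs}\label{sec:slow}

\noindent
For positive infinite $\ell\in\Cc$ consider the rings
$$\Pc(\ell)\ :=\ \{f\in\Cc:\ f\preceq\ell^n\text{ for some $n$}\},\qquad \Lc(H)\ :=\ \bigcap_{\ell\in H^{>\R}}\Pc(\ell).$$
If $H$ is Liouville closed, then $\Lc(H)$ consists of the $f\in\Cc$ with $f\prec\ell$ for all $\ell\in H^{>\R}$, and is closed under $\exp$. A positive infinite germ $z$ is $0$-slow over $H$ iff $z\in\Lc(H)$. For $r\ge1$, it is $r$-slow over $H$ iff it is a chart and $z\approx_r\ell$ over $\Pc(\ell)$ for all $\ell\in H^{>\R}$. We use this as a definition for $r=\infty$. Integrating $z'\preceq\ell^n\ell'$ shows that $1$-slow germs are $0$-slow.

\begin{lemma}\label{lem:basic}
Let $E$ be an extension of $H$.
\begin{enumerate}
\item[(i)] In the definitions of $\Lc(H)$, of $r$-slow germs, and of boundary germs, one may restrict $\ell$ to a coinitial subset of $H^{>\R}$. So if $H^{>\R}$ is coinitial in $E^{>\R}$, then these notions and the index are the same for $H$ and $E$.
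\item[(ii)] If $z\in E$ and $\R<z<H^{>\R}$, then $z$ is $\infty$-slow over $H$, and $S(z)$ is a boundary germ of every order for $H$.
\item[(iii)] Let $1\le r\le\infty$ and let $z$ be $r$-slow over $H$. Then a positive infinite chart $u$ is $r$-slow over $H$ iff $u\approx_rz$ over $\Lc(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\le\ell$ in $H^{>\R}$. Then $\Pc(h)\subseteq\Pc(\ell)$, and $h\approx_\infty\ell$ over $\Pc(\ell)$ by Lemma~\ref{lem:hardy}. So the slowness condition for $h$ implies that for $\ell$. The same holds for the boundary condition, by \eqref{eq:faa}, \eqref{eq:schwarz}, and Lemma~\ref{lem:hardy}. This proves (i). Part (ii) follows from Lemma~\ref{lem:hardy} applied to $E$, and (iii) from Lemma~\ref{lem:equiv}.
\end{proof}

\subsection*{Slow germs and boundary germs}
Suppose $H$ is Liouville closed and $\upo$ is a boundary germ of order $0$ for $H$. Applying \eqref{eq:qlog} twice gives
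\begin{equation}\label{eq:sim}
q_\ell(\upo)\ \sim\ \ell^{-2}\qquad\text{for all $\ell\in H^{>\R}$.}
\end{equation}
In particular, a Liouville closed $H$ is $\upo$-free iff none of its elements is a boundary germ of order $0$ for $H$. The second half of the next proof adapts the use of the amplitude $y_1^2+y_2^2$ in the proof of \cite[Theorem~7.14]{omega}.

\begin{prop}\label{prop:ode}
Let $r\in\N$. There is a boundary germ of order $r$ for $H$ iff some germ is $(r+3)$-slow over $H$.
\end{prop}
\begin{proof}
If $H^{>\R}$ is not coinitial in $\Li(H)^{>\R}$, then both statements hold by Lemma~\ref{lem:basic}(ii). So by Lemma~\ref{lem:basic}(i) we can arrange that $H$ is Liouville closed. Let $\ell$ range over $H^{>\R}$.

Let $z$ be $(r+3)$-slow and put $\upo:=S(z)\in\Cc^r$. For $h:=\log\ell$ and $k\le r$, the first identity in \eqref{eq:schwarz} gives $\delta_h^kq_h(\upo)\in\Pc(h)$. Hence $\delta_\ell^kq_\ell(\upo)\prec1$ for $k\le r$, by \eqref{eq:log} and \eqref{eq:qlog}.

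Conversely, let $\upo$ be a boundary germ of order $r$. Take solutions $y_1,y_2\in\Cc^{r+2}$ of $4Y''+\upo Y=0$ with Wronskian $1$, and a chart $z\in\Cc^{r+3}$ with $z'=1/(y_1^2+y_2^2)$. Given $\ell$, put $Y_j:=y_j\sqrt{\ell'}$ and $N:=Y_1^2+Y_2^2$. Differentiation gives
$$4\delta_\ell^2Y_j+q_\ell(\upo)Y_j=0,\qquad Y_1\delta_\ell Y_2-Y_2\delta_\ell Y_1=1,\qquad \delta_\ell z=1/N.$$
If $f\preceq x^{-2}$, then the solutions of $(\ast)$ and their first derivatives lie in $\Pc(x)$, by Gronwall's lemma \cite[Proposition~3.4]{omega}. In view of \eqref{eq:sim} this applies to $Y_j\circ\ell^{\inv}$, so $Y_j,\delta_\ell Y_j\in\Pc(\ell)$. The differential equation now yields $\delta_\ell^kY_j\in\Pc(\ell)$ for $k\le r+2$. By Cauchy-Schwarz, $1/N\le(\delta_\ell Y_1)^2+(\delta_\ell Y_2)^2$, so $N$ is a unit of $\Pc(\ell)$. Thus $z\approx_{r+3}\ell$ over $\Pc(\ell)$.

If $z$ is positive infinite we are done. Otherwise $z$ has a limit $c\in\R$, and we put $u:=1/(c-z)$. We have $z'\succeq\ell'/\ell^n$ for some $n\ge2$, so $u\preceq\ell^{n-1}$. Since $\delta_z^ku=k!\,u^{k+1}$, we get $u\approx_{r+3}z$ over $\Pc(\ell)$. Hence $u$ is $(r+3)$-slow.
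\end{proof}

\subsection*{Adjoining slow germs}
The next lemma is the only means by which slow germs enter a Hardy field below.

\begin{lemma}\label{lem:step}
Let $H$ be $\upo$-free and Liouville closed, and let $z$ be $\infty$-slow over $H$. Then $z$ is $H$-hardian and $H\langle z\rangle$ is grounded. The Hardy field $L:=\Li\big(H\langle z\rangle\big)$ is $\upo$-free, $(\log_nz)$ is coinitial in $L^{>\R}$, and $H$ is cofinal in $L$.
\end{lemma}
\begin{proof}
Let $\ell\in H^{>\R}$ and $h:=\log\ell$. Then $z$ and $\delta_hz$ are units of $\Pc(h)$, and all $\delta_h^nz$ lie in $\Pc(h)$. So $z\prec\ell$, and $\delta_\ell^nz\prec1$ for $n\ge1$ by \eqref{eq:log}, and $z^\dagger/(1/\ell)'=-\ell\,\delta_hz/z\succ1$. By (F4), $z$ is $H$-hardian, and each $g\in H\langle z\rangle^\times$ satisfies $g\sim az^d(z')^e$ with $a\in H^\times$ and $d,e\in\Z$. As $z$ and $z'$ are units of $\Pc(x)$, it follows that $H$ is cofinal in $H\langle z\rangle$, and then in $L$ by (F5).

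By (F3) it remains to exclude that $1\prec g\prec z$. For such $g$, the germ $a(z')^e$ is a unit of $\Lc(H)$. Suppose $e\ne0$. Then $z'/b$ is a unit of $\Lc(H)$ for $b:=|a|^{-1/e}\in H$. Integrating $b$ gives $\ell\in H^{>\R}$ with $b=\ell'$ or $b=\ell'/\ell^2$. For $h:=\log\ell$ we then have $z'/b=\ell^{\mp1}\delta_hz$. So $\ell\in\Pc(h)$, which is absurd. Hence $e=0$. Then $a$ is a unit of $\Lc(H)$, so $a\asymp1$ and $g\asymp z^d$, contradicting $1\prec g\prec z$.
\end{proof}

\subsection*{Countable coinitiality}
In this case slow germs can be obtained by glueing, in the manner of Sj\"odin \cite{Sj} and of \cite{gaps}. We need to keep them above given germs.

\begin{lemma}\label{lem:glue}
Suppose $H$ is Liouville closed and $H^{>\R}$ has countable coinitiality. Let $y_0,y_1,\ldots\in\Lc(H)$. Then there is an $\infty$-slow germ $z$ over $H$ with $z\ge y_m$ for all $m$.
\end{lemma}
\begin{proof}
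Take a coinitial sequence $h_0\succ h_1\succ\cdots$ in $H^{>\R}$, fix representatives of all germs, and write $\delta_j:=\delta_{h_j}$. For $c\in\R$ put
$$\phi_{k,c}\ :=\ h_k'+\chi(h_k-c)\,(h_{k+1}'-h_k').$$
For $j<k$ and $i\ge1$ we have $\delta_j^ih_k\prec1$ by Lemma~\ref{lem:hardy}. So for $j<k$ and all $i$, the function $\delta_j^i(\phi_{k,c}/h_j')$ tends to $0$ at $+\infty$, uniformly in $c$. Choose $s_0<s_1<\cdots$ such that $h_0,\dots,h_{k+1}$ are of class $\Cc^{k+1}$ on a neighborhood of $[s_k,+\infty)$, and such that on $[s_k,+\infty)$, for all $c$, $i\le k$, and $j<k$,
$$h_0'\ge\cdots\ge h_{k+1}'>0,\qquad h_{k+1}'\ge h_j'/h_j^2,\qquad \big|\delta_j^i(\phi_{k,c}/h_j')\big|\le1.$$
Put $t_0:=s_0$. For $k\ge1$ choose $t_k\ge\max(s_k,t_{k-1}+1)$ such that $h_{k-1}(t_k)>h_{k-1}(t_{k-1})+1$ and
$$h_{k+1}(t)-h_{k+1}(s_k)\ \ge\ \max\big(k,y_0(t),\dots,y_k(t)\big)\qquad\text{for $t\ge t_k$.}$$
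Define $\phi:=\phi_{k,h_k(t_k)}$ on $[t_k,t_{k+1}]$. Consecutive pieces agree just to the left of $t_k$, so the germ of $\phi$ lies in $\Ci$. Put $z(t):=\int_{t_0}^t\phi$. On $[s_k,t_{k+1}]$ we have $\phi\ge h_{k+1}'$, so $z\ge\max(k,y_0,\dots,y_k)$ on $[t_k,t_{k+1}]$ for $k\ge1$. For each $j$ we have $\delta_jz\ge h_j^{-2}$ eventually, and all $\delta_j^{i+1}z$ are bounded. So $z$ is $\infty$-slow by Lemma~\ref{lem:basic}(i).
\end{proof}

\noindent
Applying Lemma~\ref{lem:basic}(i),(ii) to $E=\Li(H)$, we conclude for arbitrary $H$:

\begin{cor}\label{cor:ctbl}
If $H^{>\R}$ has countable coinitiality, then $\ind(H)=\infty$.
\end{cor}

\section{From Finite Order to Infinite Order}\label{sec:compact}

\noindent
If $\ind(H)=\infty$, then we have an $r$-slow germ for each $r$. Each of these satisfies possibly uncountably many estimates, valid on different half-lines, so we cannot simply glue them as in Lemma~\ref{lem:glue}. Instead we modify them until they converge, as in the Mittag-Leffler procedure. \emph{In this section ``slow'' means ``slow over $H$''.}

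\subsection*{Smoothing a slow germ}
We use Whitney's method of patching Taylor polynomials, on intervals whose lengths are controlled by $\Lc(H)$.

\begin{lemma}\label{lem:smooth}
Suppose $H$ is Liouville closed and $r\ge1$. Let $z$ be $(r+1)$-slow, let $u$ be $(r+2)$-slow, and let $f\in\Lc(H)$. Then there is an $(r+2)$-slow germ $z^*$ such that $f\cdot\delta_u^k(z^*-z)\prec1$ for $k=0,\dots,r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(iii), the positive infinite germ
$$g\ :=\ u+|f|+1/\delta_uz+\sum_{k=0}^{r+1}|\delta_u^kz|$$
lies in $\Lc(H)$. Represent $F:=z\circ u^{\inv}$ and $G:=g\circ u^{\inv}$ on a half-line $[a,+\infty)$ on which $F$ is of class $\Cc^{r+1}$, $G\ge1$, $F'\ge1/G$, and $|F^{(k)}|\le G$ for $k\le r+1$. Put
$$\varepsilon(t)\ :=\ \inf_{s\ge a}\big(G(s)^{-3}+|t-s|\big)\qquad(t\ge a).$$
Then $\varepsilon$ is $1$-Lipschitz and $0<\varepsilon\le G^{-3}$.

We claim that $(1/\varepsilon)\circ u\in\Lc(H)$. Let $\ell\in H^{>\R}$ and $\lambda:=(1/\ell)\circ u^{\inv}$. Since $\delta_u\log\ell\in\Pc(\log\ell)$, we have $\delta_u(1/\ell)=-(\delta_u\log\ell)/\ell\prec1$. Also $g^3\prec\ell$. So on some half-line $[b,+\infty)$ the function $\lambda$ is $1$-Lipschitz and $\lambda\le G^{-3}\le 1$. Let $t\ge b+1$. Then $G(s)^{-3}+|t-s|$ is at least $\lambda(t)$ for $s\ge b$, and at least $1$ for $s<b$. Thus $\varepsilon(t)\ge\lambda(t)$, proving the claim.

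Put $t_0:=a$, $\varepsilon_i:=\varepsilon(t_i)$, and $t_{i+1}:=t_i+\varepsilon_i/2$. Then $t_i\to+\infty$, since $\varepsilon$ is continuous and positive. On $J_i:=[t_i,t_{i+1}]$ we have $\varepsilon_i/2\le\varepsilon\le2\varepsilon_i$, hence $G\le(2/\varepsilon_i)^{1/3}$. Let $Q_i$ be the Taylor polynomial of order $r$ of $F$ at $t_i$. For $Q\in\{Q_i,Q_{i+1}\}$ we have on $J_i$
$$(Q-F)^{(k)}=O\big(\varepsilon_i^{\,r-k+2/3}\big)\quad(k\le r),\qquad Q^{(k)}=O\big(\varepsilon_i^{-1/3}\big)\quad(\text{all $k$}),$$
with constants independent of $i$. Let $\chi_i(t):=\chi\big(2(t-t_i)/\varepsilon_i\big)$, so $\chi_i^{(k)}=O(\varepsilon_i^{-k})$. Define $F^*:=(1-\chi_i)Q_i+\chi_iQ_{i+1}$ on $J_i$. Then $F^*$ is a $\Cc^\infty$-function, and the product rule gives
$$(F^*-F)^{(k)}\preceq\varepsilon^{2/3}\le G^{-2}\quad(k\le r),\qquad (F^*)^{(k)}\preceq\varepsilon^{-k-1}\quad(\text{all $k$}).$$
In particular $F^*-F\prec1$ and $(F^*)'\sim F'$. So $z^*:=F^*\circ u$ is a positive infinite chart, and by the claim $z^*\approx_{r+2}u$ over $\Lc(H)$. Hence $z^*$ is $(r+2)$-slow. Finally, $f\cdot\delta_u^k(z^*-z)\preceq1/g\prec1$ for $k\le r$.
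\end{proof}

\begin{theorem}\label{thm:compact}
If $\ind(H)=\infty$, then some germ is $\infty$-slow.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}(i),(ii) we can arrange that $H$ is Liouville closed. For $r\ge1$ we construct an $(r+1)$-slow germ $z_r$, with a fixed representative, and a $\Cc^r$-function $d_r\colon\R\to\R$ with germ $z_{r+1}-z_r$. The function $d_r$ will vanish outside a half-line contained in $[r,+\infty)$ on which $z_1,\dots,z_r$ have positive derivative and each $z_s$ is of class $\Cc^{s+1}$, and it will satisfy
\begin{equation}\label{eq:dr}
|\delta_{z_s}^kd_r|\ \le\ 2^{-r-1}\quad\text{everywhere, for $1\le s\le r$ and $0\le k\le s$.}
\end{equation}

Let $z_1$ be any $2$-slow germ. Given $z_1,\dots,z_r$, take an $(r+2)$-slow germ $u$. By \eqref{eq:faa} and Lemma~\ref{lem:basic}(iii), each operator $\delta_{z_s}^k$ in \eqref{eq:dr} is a linear combination of $\delta_u^0,\dots,\delta_u^r$ with coefficients in $\Lc(H)$. Let $f$ be the sum of the absolute values of these finitely many coefficients. Apply Lemma~\ref{lem:smooth} to $z_r$, $u$, $f$, and call the resulting germ $z_{r+1}$. For $c\in\R$ put $d_r:=\chi(u-c)\,(z_{r+1}-z_r)$. The functions $\delta_u^i\chi(u-c)$ are bounded uniformly in $c$. So each $\delta_{z_s}^kd_r$ in \eqref{eq:dr} tends to $0$ at $+\infty$, uniformly in $c$. Since $d_r$ vanishes where $u\le c$, it has the required properties for large $c$, after extension by $0$ to the left.

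The sum $z:=z_1+\sum_{r\ge1}d_r$ is locally finite. For each $s\ge1$ we have $z=z_s+\sum_{r\ge s}d_r$ as germs. So $z\in\Cc^s$, and $|\delta_{z_s}^k(z-z_s)|\le1/2$ for $k\le s$ by \eqref{eq:dr}. Thus $z$ is a positive infinite chart with $z\approx_sz_s$ over $\Cc^{\preceq}$. By Lemma~\ref{lem:basic}(iii), $z$ is $s$-slow for every $s$.
\end{proof}

\subsection*{Characterizing absolute $\upo$-freeness}
We can now prove the second statement of Theorem~A.

\begin{theorem}\label{thm:char}
The following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is absolutely $\upo$-free;
\item[(ii)] $\ind(H)<\infty$;
\item[(iii)] $H^{>\R}$ is coinitial in $E^{>\R}$ for every extension $E$ of $H$;
\item[(iv)] every extension of $H$, including $H$ itself, is $\upo$-free.
\end{enumerate}
In that case all extensions of $H$ have the same index as $H$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:ode} gives (i)~$\Leftrightarrow$~(ii). Lemma~\ref{lem:basic} gives (ii)~$\Rightarrow$~(iii) and shows that (iii) implies the last statement.

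Assume (iii). Let $E$ be an extension of $H$ and $M\supseteq E$ a maximal Hardy field. Then $E^{>\R}$ is coinitial in $M^{>\R}$, so $E$ is not grounded. If $E$ is not $\upo$-free, then some $f\in E$ satisfies $q_{\log g}(f)\prec1$ for all $g\in E^{>\R}$. By Lemma~\ref{lem:basic}(i), $f\in M$ is then a boundary germ of order $0$ for $M$. This contradicts (F1), so (iv) holds.

Assume (iv) and $\ind(H)=\infty$. By (F2), $L:=\Li(H)$ is $\upo$-free and $\ind(L)=\infty$. Theorem~\ref{thm:compact} and Lemma~\ref{lem:step} give a grounded extension of $L$, contradicting (iv). Thus (iv)~$\Rightarrow$~(ii).
\end{proof}

\begin{cor}\label{cor:max}
Maximal Hardy fields and maximal analytic Hardy fields are absolutely $\upo$-free.
\end{cor}
\begin{proof}
Such a field $M$ is $\upo$-free and Liouville closed. If $\ind(M)=\infty$, then Theorem~\ref{thm:compact} and Lemma~\ref{lem:whitney} give an analytic germ that is $\infty$-slow over $M$. By Lemma~\ref{lem:step} it generates a proper extension of $M$, which is analytic if $M$ is.
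\end{proof}

\section{Extending Hardy Fields to Hardy Fields of Prescribed Index}\label{sec:construct}

\noindent
\emph{In this section $\alpha$ and $\beta$ range over the countable ordinals.} We first reduce the construction of a Hardy field of given index to that of a sequence of charts. We then obtain these charts from a Hausdorff gap.

\subsection*{Sequences of charts}
By H.~Kneser \cite{Kneser} there is an analytic function $T$ on $[0,+\infty)$ with
$$T(0)=1,\qquad T'>0,\qquad T(t+1)=\exp T(t).$$
Its germ lies in a Hardy field \cite{B86}; Chernikov, Kaplan, and Padgett \cite[Section~4]{CKP} derive this from (F4). We use (F4) in the same way, but for many germs $T(w):=T\circ w$ in succession. For a positive infinite chart $w\in\Ci$ we have $\log_mT(w)=T(w-m)$, and we consider the ring
$$\Lc_w\ :=\ \bigcap_m\Pc\big(T(w-m)\big)\ =\ \big\{f\in\Cc:\ f\prec T(w-m)\text{ for all $m$}\big\}.$$

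\begin{lemma}\label{lem:T}
For such $w$ we have $T(w)\approx_\infty w$ over $\Pc\big(T(w)\big)$.
\end{lemma}
\begin{proof}
We must show that $1/T'$ and all $T^{(k)}$ lie in $\Pc(T)$. From $T'(t+1)=T(t+1)T'(t)\ge T'(t)$ we see that $1/T'$ is bounded. Fix $k\ge1$ and put $b:=1+\max_{1\le i\le k}|T^{(i)}|$. Differentiating the functional equation gives $b(t+1)\le C\,T(t+1)\,b(t)^k$ for a constant $C$. So $\rho:=\log b/\log T$ satisfies
$$\rho(t+1)\ \le\ 1+\frac{\log C+k\rho(t)\log T(t)}{T(t)}\ \le\ 2+\frac{\rho(t)}2$$
for large $t$. Hence the germ of $\rho$ is bounded.
\end{proof}

\begin{prop}\label{prop:chain}
Let $H$ be $\upo$-free and Liouville closed. Let $w_\alpha\in\Ci$ be positive infinite charts such that
\begin{enumerate}
\item[(a)] $w_0$ is $\infty$-slow over $H$ and $T(w_0)\in\Lc(H)$;
\item[(b)] for $\alpha<\beta$, the germ $w_\alpha-w_\beta$ is positive infinite and $w_\alpha\approx_\infty w_\beta$ over $\Lc_{w_\alpha}$.
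\end{enumerate}
Then there is an extension $L$ of $H$ such that $H$ is cofinal in $L$, some set of $\aleph_1$ analytic germs is coinitial in $L^{>\R}$, and $\Lc(L)=\bigcap_\alpha\Lc_{w_\alpha}$. For $r\ge1$, a positive infinite chart $z$ is $r$-slow over $L$ iff $z\approx_rw_\alpha$ over $\Lc_{w_\alpha}$ for all $\alpha$.
\end{prop}
\begin{proof}
Replacing each $w_\alpha$ by the chart provided by Lemma~\ref{lem:whitney} affects neither $\Lc_{w_\alpha}$, nor the hypotheses, nor the conclusion. So we arrange that all $w_\alpha$ are analytic. We construct an increasing chain of $\upo$-free Liouville closed Hardy fields $H_\alpha$ in which $H$ is cofinal, with $H_0=H$ and unions at limit stages, such that
\begin{equation}\label{eq:stage}
\text{the germs $T(w_\alpha-m)$, $m\in\N$, form a coinitial subset of $H_{\alpha+1}^{>\R}$.}
\end{equation}
Note that \eqref{eq:stage} gives $\Lc(H_{\alpha+1})=\Lc_{w_\alpha}$. By Lemma~\ref{lem:T} applied to the charts $w_\alpha-m$, it also implies that $w_\alpha$ is $\infty$-slow over $H_{\alpha+1}$.

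Suppose $H_\beta$ has been constructed. Then $w_\beta$ is $\infty$-slow over $H_\beta$, and $T(w_\beta)\in\Lc(H_\beta)$. For $\beta=0$ this is (a). For $\beta>0$ it follows from (b) and Lemma~\ref{lem:basic}(iii), since $H_\beta=\bigcup_{\alpha<\beta}H_{\alpha+1}$. Now $\Pc\big(T(w_\beta)\big)\subseteq\Lc(H_\beta)$, so $T(w_\beta)$ is $\infty$-slow over $H_\beta$ by Lemma~\ref{lem:T}. By Lemma~\ref{lem:step} we can take $H_{\beta+1}:=\Li\big(H_\beta\langle T(w_\beta)\rangle\big)$.

Put $L:=\bigcup_\alpha H_{\alpha+1}$. The analytic germs $T(w_\alpha)$ are coinitial in $L^{>\R}$. A germ is $r$-slow over $L$ iff it is $r$-slow over every $H_{\alpha+1}$, so the last statement follows from Lemma~\ref{lem:basic}(iii).
\end{proof}

\subsection*{A Hausdorff gap}
For $A,B\subseteq\N$ write $A\subseteq^*B$ if $A\setminus B$ is finite. Hausdorff \cite{Hausdorff} constructed sets $A_\alpha,B_\alpha\subseteq\N$ such that
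\begin{itemize}
\item $A_\alpha\cap B_\alpha=\emptyset$, and $A_\alpha\subseteq^*A_\beta$, $B_\alpha\subseteq^*B_\beta$ for $\alpha<\beta$;
\item there is no $X\subseteq\N$ with $A_\alpha\subseteq^*X$ and $B_\alpha\subseteq^*\N\setminus X$ for all $\alpha$.
\end{itemize}
We fix such sets, with $A_0=B_0=\emptyset$, and put $C_\alpha:=A_\alpha\cup B_\alpha$.

\begin{lemma}\label{lem:e}
There are functions $e_\alpha\colon\N\to\Z$ with $|e_\alpha(j)|\le j$ and $e_0(j)=-j$ such that, as $j\to\infty$,
\begin{enumerate}
\item[(i)] $e_\beta(j)-e_\alpha(j)\to+\infty$ for $\alpha<\beta$;
\item[(ii)] $e_\alpha(j)\to+\infty$ along $C_\alpha$, and $e_\alpha(j)\to-\infty$ along $\N\setminus C_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
For integer-valued functions on a subset of $\N$, write $u\le^*v$ if $u(j)\le v(j)$ for all but finitely many $j$. If $U$, $V$ are countable sets of such functions with $U\le^*V$, then the usual diagonal argument gives $e$ with $U\le^*e\le^*V$.

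We proceed by recursion, requiring also that $j-e_\alpha(j)\to+\infty$. Let $\beta>0$, and let $\alpha<\beta$ and $n$ vary. On $C_\beta$, choose $e_\beta$ above all functions $e_\alpha+n$ and all constants $n$, and below all functions $j\mapsto j-n$. On $\N\setminus C_\beta$, choose $e_\beta$ above all $e_\alpha+n$ and below all constants $-n$; this is possible as $\N\setminus C_\beta\subseteq^*\N\setminus C_\alpha$. Changing finitely many values makes $|e_\beta(j)|\le j$ for all $j$.
\end{proof}

\subsection*{The construction}
The charts $g_\alpha$ below have a small bump at the $j$th of a sequence of places exactly when $j\in A_\alpha$. The first $r$ derivatives of this bump are small, and the next one has size $s_j$. The functions $e_\alpha$ are used to make $s_j$ large compared to $\Lc_{g_\alpha}$ for $j\in C_\alpha$, and small for $j\notin C_\alpha$.

\begin{theorem}\label{thm:construct}
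Suppose $H$ is $\upo$-free and Liouville closed, and $H^{>\R}$ has countable coinitiality. Let $y\in\Lc(H)$ and $r\in\N$. Then $H$ has an extension $L$ with $\ind(L)=r+1$ and $y\in\Lc(L)$, such that $H$ is cofinal in $L$ and some set of $\aleph_1$ analytic germs is coinitial in $L^{>\R}$.
\end{theorem}
\begin{proof}
Using Lemma~\ref{lem:glue}, replace $y$ by a positive infinite germ $\ge|y|$ in $\Lc(H)$. The same lemma gives an $\infty$-slow germ $z$ over $H$ with $z\ge\exp_my$ for all $m$. By Lemma~\ref{lem:T}, $w:=T^{\inv}\circ z$ is also $\infty$-slow over $H$, and $T(w)=z\in\Lc(H)$. Write $y=T(\eta\circ w)$ with $\eta\in\Cc$. Then $x-\eta$ is positive infinite. We shall construct positive infinite $\Cc^\infty$-charts $g_\alpha$ with $g_0=x$ such that, with $\Lc_\alpha:=\Lc_{g_\alpha}$:
\begin{enumerate}
\item $g_\alpha-\eta$ is positive infinite, and so is $g_\alpha-g_\beta$ for $\alpha<\beta$;
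\item $g_\alpha\approx_\infty g_\beta$ over $\Lc_\alpha$ for $\alpha<\beta$;
\item if $r\ge1$, then $x\approx_rg_\alpha$ over $\Cc^{\preceq}$;
\item there is no chart $u$ with $u\approx_{r+1}g_\alpha$ over $\Lc_\alpha$ for all $\alpha$.
\end{enumerate}
Granting this, apply Proposition~\ref{prop:chain} to $w_\alpha:=g_\alpha\circ w$ to get $L$. By (1), $y\in\Lc(L)$, so $y$ is $0$-slow over $L$. If $r\ge1$, then $w$ is $r$-slow over $L$ by (3). No germ is $(r+1)$-slow over $L$, by (4). So $\ind(L)=r+1$.

\medskip\noindent
\emph{Definition of $g_\alpha$.} Let $K:=\max\chi'\ge1$. Choose reals $t_j\ge j$ increasing so fast that
$$s_j:=T(t_j-j)\ \ge\ 2K+j,\qquad d_j:=t_{j+1}-t_j-1\ \ge\ 4K(j+1),$$
and $t-\eta(t)\ge3j$ for $t\ge t_j$. Put
$$b_j(t)\ :=\ s_j^{-2r-1}\big(\chi(s_j^2t)-\chi(t)\big).$$
This $\Cc^\infty$-function vanishes outside $[0,1]$, and
\begin{equation}\label{eq:bump}
0\le b_j\le1,\qquad b_j'\ge-\tfrac12,\qquad b_j^{(i)}=O\big(s_j^{2i-2r-1}\big),
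\end{equation}
with constants independent of $j$. Let $n_\alpha(j):=j+e_\alpha(j)\in[0,2j]$. On $W_j:=[t_j,t_j+1]$ define
$$g_\alpha(t)\ :=\ \begin{cases}t-n_\alpha(j)+b_j(t-t_j)&\text{if $j\in A_\alpha$,}\\ t-n_\alpha(j)&\text{if $j\notin A_\alpha$,}\end{cases}$$
and on $[t_j+1,t_{j+1}]$ define
$$g_\alpha(t)\ :=\ t-n_\alpha(j)-\big(n_\alpha(j+1)-n_\alpha(j)\big)\,\chi\big((t-t_j-1)/d_j\big).$$
Then $g_\alpha$ is a $\Cc^\infty$-function with $g_\alpha'\ge1/2$, and $g_0=x$. For each $i\ge1$, the function $g_\alpha^{(i)}$ is bounded outside $\bigcup_jW_j$.

\medskip\noindent
\emph{Proof of \textup{(1)} and \textup{(3)}.} On $[t_j,t_{j+1}]$ we have $g_\alpha(t)\ge t-2j-2\ge\eta(t)+j-2$. On this interval $g_\alpha-g_\beta+1$ is at least the smaller of the values of $e_\beta-e_\alpha$ at $j$ and $j+1$. This gives (1). By \eqref{eq:bump}, $g_\alpha^{(i)}$ is bounded for $1\le i\le r$, which gives (3).

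\medskip\noindent
\emph{Proof of \textup{(2)}.} Let $\alpha<\beta$, and let $f$ be $1/\delta_{g_\alpha}g_\beta$ or one of the $\delta_{g_\alpha}^ig_\beta$ with $i\ge1$. Outside $\bigcup_jW_j$ the function $f$ is bounded. For all large $j\in C_\alpha$ we have $j\in A_\alpha\Leftrightarrow j\in A_\beta$, so $g_\beta-g_\alpha$ is constant on $W_j$ and $|f|\le1$ there. For $j\notin C_\alpha$ we have $g_\alpha'=1$ on $W_j$, so $f=O(s_j^n)$ on $W_j$ by \eqref{eq:bump}, with $n$ independent of $j$. Given $m$, Lemma~\ref{lem:e}(ii) shows that for all large $j\notin C_\alpha$ we have $g_\alpha-m\ge t_j-j+1$ on $W_j$, and thus $T(g_\alpha-m)\ge\exp s_j$ on $W_j$. Hence $f\in\Lc_\alpha$.

\medskip\noindent
\emph{Proof of \textup{(4)}.} Suppose $u$ is such a chart, and fix a representative of it. Take $\tau\in(0,1)$ with $\chi^{(r+1)}(\tau)\ne0$, and put $p_j:=t_j+\tau/s_j^2\in W_j$. Let $X$ be the set of $j$ for which $u^{(r+1)}(p_j)$ is defined and
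$$\big|u^{(r+1)}(p_j)\big|\ >\ \sqrt{s_j}.$$
Fix $\alpha$. With $c:=|\chi^{(r+1)}(\tau)|/2$ we have $|g_\alpha^{(r+1)}(p_j)|\ge cs_j$ for large $j\in A_\alpha$, while $|g_\alpha^{(r+1)}(p_j)|\le1$ for $j\in B_\alpha$. By \eqref{eq:faa} for the charts $x$, $g_\alpha$, and by (3),
$$u^{(r+1)}\ =\ a\,g_\alpha^{(r+1)}+f,\qquad\text{where $a:=\delta_{g_\alpha}u$ and $a,\,1/a,\,f\in\Lc_\alpha$.}$$
For large $j\in C_\alpha$, Lemma~\ref{lem:e}(ii) gives $g_\alpha(p_j)\le t_j-j-1$, so $T\big(g_\alpha(p_j)\big)\le\log s_j$. Hence $a$, $1/a$, $|f|$ are at most $\log s_j$ at $p_j$, for large $j\in C_\alpha$. Therefore
\begin{align*}
\big|u^{(r+1)}(p_j)\big|\ &\ge\ cs_j/\log s_j-\log s_j&&\text{for large $j\in A_\alpha$,}\\
\big|u^{(r+1)}(p_j)\big|\ &\le\ 2\log s_j&&\text{for large $j\in B_\alpha$.}
\end{align*}
So $A_\alpha\subseteq^*X$ and $B_\alpha\subseteq^*\N\setminus X$. Since $X$ does not depend on $\alpha$, this contradicts the choice of the sets $A_\alpha$, $B_\alpha$.
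\end{proof}

\subsection*{Proofs of the main theorems}
One more reduction is needed.

\begin{lemma}\label{lem:reduce}
Suppose $\ind(H)=\infty$. Then $H$ has an $\upo$-free Liouville closed extension $H_0$ such that $H_0^{>\R}$ has countable coinitiality and $H_0$ is bounded if $H$ is.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:char} gives an $H$-hardian $z$ with $\R<z<H^{>\R}$. For $F:=H\langle z\rangle$, the set $F^{>\R}$ has countable coinitiality by Lemma~\ref{lem:ctbl}. By (F1), some maximal Hardy field $M$ contains a d-algebraic $\upo$-free extension of $F$. Let $H_0$ consist of the elements of $M$ that are d-algebraic over $F$. Then $H_0$ is Liouville closed, and has the other properties by (F2), (F6), and (F5).
\end{proof}

\begin{proof}[Proof of Theorem~B]
The first statement is part of Theorem~\ref{thm:char}. Suppose $\ind(H)=\infty$ and $r\ge1$. Take $H_0$ as in Lemma~\ref{lem:reduce}. Theorem~\ref{thm:construct} gives an extension $L$ of $H_0$ of index $r$ in which $H_0$ is cofinal, and a set of $\aleph_1$ analytic germs coinitial in $L^{>\R}$. The Hardy field $E$ that these germs generate over $H$ has index $r$, by Lemma~\ref{lem:basic}(i). If $H$ is bounded, then so are $H_0$, $L$, and $E$.

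Now let $E$ be an extension of $H$ of countable transcendence degree. If $H^{>\R}$ is coinitial in $E^{>\R}$, then $\ind(E)=\infty$ by Lemma~\ref{lem:basic}(i). Otherwise $\ind(E)=\infty$ by Lemma~\ref{lem:ctbl} and Corollary~\ref{cor:ctbl}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
For the first statement, take $H$ itself if $\ind(H)<\infty$, and use Theorem~B otherwise. The rest is contained in Theorem~\ref{thm:char} and Corollary~\ref{cor:max}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:osc}]
By Theorem~B, $H$ has a Liouville closed extension of index at most $3$ iff $\ind(H)\in\{0,1,2,3,\infty\}$. In view of Proposition~\ref{prop:ode} and Corollary~\ref{cor:ctbl}, it remains to show that a Liouville closed $E$ has the stated property iff there is no boundary germ of order $0$ for $E$.

Let $f$ be comparable with $E$. Sturm comparison gives (a)~$\Rightarrow$~(b)~$\Rightarrow$~(c). If (c) holds and (a) fails, then $0\le q_\ell(4f)\le1$ for all $\ell\in E^{>\R}$, so $4f$ is a boundary germ of order $0$.

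Conversely, let $\upo$ be a boundary germ of order $0$ for $E$, chosen in $E$ if possible. By \eqref{eq:sim}, $f:=\upo/4$ satisfies (c) but not (a). If $\upo\in E$, then $f$ is comparable with $E$. Otherwise no $h\in E$ is a boundary germ, so each $h\in E$ satisfies $h<S(\ell)$ or $h>S(\ell)+(\ell')^2$ for some $\ell\in E^{>\R}$. Then $h\le\upo$ or $h\ge\upo$ by \eqref{eq:sim}, so again $f$ is comparable with $E$.
\end{proof}

\section{A Conjecture on Lower Bounds}\label{sec:conj}

\subsection*{Maximal Hardy fields with a given lower bound}
The conjecture in \cite[Section~8]{omega} asserts that for a maximal Hardy field $M$ there is no $y\in\Cc^1$ with $y'\in\Cc^\times$ and $1\prec y\prec h$ for all $h\in M^{>\R}$. The next proposition, applied for instance to $y=T^{\inv}$, refutes it.

\begin{prop}\label{prop:lower}
Let $y\in\Cc$ satisfy $y\preceq\ell_n$ for all $n$, and let $r\ge1$. Then there is a maximal Hardy field $M$ of index $r$ with $y\prec h$ for all $h\in M^{>\R}$. There is also a maximal analytic Hardy field with these properties.
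\end{prop}
\begin{proof}
By (F3), $H:=\Li\big(\R(x)\big)$ is $\upo$-free and $(\ell_n)$ is coinitial in $H^{>\R}$. So $y\in\Lc(H)$. Theorem~\ref{thm:construct} gives $L\supseteq H$ of index $r$ with $y\in\Lc(L)$. Let $E$ be the Hardy field of analytic germs in $L$; then $E^{>\R}$ is coinitial in $L^{>\R}$. By Lemma~\ref{lem:basic}(i) and Theorem~\ref{thm:char}, every extension $M$ of $E$ has index $r$ and satisfies $y\in\Lc(M)$. Take $M$ maximal, or maximal analytic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Each $\ell_n$ lies in every maximal Hardy field, which gives one direction. Suppose there is no $n$ with $\ell_n\le y$. Choose $t_0<t_1<\cdots$ tending to $+\infty$ such that $y(t_n)<\ell_n(t_n)$ and $\ell_0\ge\cdots\ge\ell_{n+1}>0$ on $[t_n,+\infty)$. Let $y^*$ be continuous with $y^*(t_n)=\ell_n(t_n)$ and $\ell_{n+1}\le y^*\le\ell_n$ on $[t_n,t_{n+1}]$. Proposition~\ref{prop:lower} gives a maximal Hardy field $M$ with $y^*\prec g$ for all $g\in M^{>\R}$. Each such $g$ satisfies $g(t_n)>y(t_n)$ for large $n$.
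\end{proof}

\subsection*{Index zero}
It remains to ask whether at least some maximal Hardy fields behave as conjectured. Let $\mathfrak b$ be the bounding number, that is, the least cardinality of an unbounded subset of $\Cc$. Passing to increasing germs and their inverses shows that $\mathfrak b$ is also the least cardinality of a set of positive infinite germs without a positive infinite lower bound. The Continuum Hypothesis implies $\mathfrak b=\aleph_1$.

The Open Coloring Axiom (OCA) says that a graph on a separable metrizable space whose edge relation is open either has an uncountable complete subgraph, or has a vertex set which is a countable union of sets spanning no edge. It is consistent relative to ZFC and implies $\mathfrak b>\aleph_1$; see Todor\v{c}evi\'c \cite[Chapter~8]{Tod}. The proof of (ii) below adapts his argument about gaps.

\begin{prop}\label{prop:zero}
\begin{enumerate}
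\item[(i)] If $\mathfrak b=\aleph_1$, then Theorem~\textup{B} also holds for $r=0$.
\item[(ii)] If \textup{OCA} holds, then no Hardy field has index $0$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), let $(y_\alpha)_{\alpha<\omega_1}$ be positive infinite germs without a positive infinite lower bound. Starting with $H_0$ as in Lemma~\ref{lem:reduce}, and taking unions at limit stages, we build $\upo$-free Liouville closed Hardy fields $H_\alpha$, $\alpha<\omega_1$, with $H_\alpha^{>\R}$ of countable coinitiality. Given $H_\alpha$, Lemma~\ref{lem:glue} gives an $\infty$-slow germ $z$ over $H_\alpha$. Every positive infinite germ has a positive infinite minorant lying in a Hardy field, by \cite[Theorem~5.22 and Lemma~4.4]{omega}. Let $F$ be such a minorant of $\min\big(x,\,y_\alpha\circ z^{\inv}-1\big)$. Lemma~\ref{lem:hardy} gives $F\approx_\infty x$ over $\Pc(x)$, so $F\circ z$ is $\infty$-slow over $H_\alpha$. Lemma~\ref{lem:whitney} now yields an analytic $\infty$-slow germ $z_\alpha\le y_\alpha$ over $H_\alpha$. Put $H_{\alpha+1}:=\Li\big(H_\alpha\langle z_\alpha\rangle\big)$, using Lemma~\ref{lem:step}. The $z_\alpha$ are coinitial among the positive infinite elements of the Liouville closed field $\bigcup_\alpha H_\alpha$, in which $H_0$ is cofinal. So they generate over $H$ a Hardy field of index $0$, bounded if $H$ is.

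For (ii) we may assume by Theorem~\ref{thm:char} that $H$ is Liouville closed. Let $\kappa$ be the coinitiality of $H^{>\R}$. If $\kappa\le\aleph_1$, then $\kappa<\mathfrak b$, so there is a $0$-slow germ over $H$. Suppose $\kappa>\aleph_1$, and take a coinitial sequence $(h_\alpha)_{\alpha<\kappa}$ in $H^{>\R}$ with $h_\beta\prec h_\alpha$ for $\alpha<\beta$. Represent $h_\alpha'/h_\alpha^2$ and $h_\alpha'$ by continuous functions $0<f_\alpha<g_\alpha$ on $[0,+\infty)$. For $\alpha<\beta$ we have $f_\alpha<g_\beta<g_\alpha$ eventually. Give $\kappa$ the topology of locally uniform convergence of the pairs $(f_\alpha,g_\alpha)$. Join $\alpha$ and $\beta$ by an edge if the intervals $[f_\alpha(t),g_\alpha(t)]$ and $[f_\beta(t),g_\beta(t)]$ are disjoint for some $t$. This relation is open.

Let $Y\subseteq\kappa$ have cardinality $\aleph_1$, and take $\beta<\kappa$ above $Y$. For each $\alpha\in Y$ there are $n$ and a polynomial $p$ with rational coefficients such that $f_\alpha<p<g_\alpha$ on $[0,n]$ and $f_\alpha<g_\beta<g_\alpha$ on $[n,+\infty)$. Two elements of $Y$ share the same $(n,p)$, and these are not joined. So there is no uncountable complete subgraph. Since $\kappa$ is regular, OCA gives a cofinal set $Z\subseteq\kappa$ spanning no edge. The lower semicontinuous function $\phi:=\sup_{\alpha\in Z}f_\alpha$ satisfies $f_\alpha\le\phi\le g_\alpha$ for all $\alpha\in Z$. Put $z(t):=\int_0^t\phi$ if this is unbounded, and $z(t):=1/\int_t^\infty\phi$ otherwise. Then $z$ is positive infinite and $z\preceq h_\alpha$ for all $\alpha\in Z$. So $z$ is $0$-slow over $H$.
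\end{proof}

\noindent
Thus the index of a maximal Hardy field is always finite, every positive integer occurs, and ZFC (if consistent) does not decide whether $0$ occurs.

\end{document}
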